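# Swarm gradient dynamics in every dimension: convergence and sharp cooling schedules via a low-temperature entropy inequality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Swarm gradient dynamics is a form of simulated annealing in which the noise depends on the density of the process. Bolte, Miclo and Villeneuve proved its convergence on the circle through an entropy inequality, which they conjectured to hold more widely. We prove this inequality on every compact connected manifold, in linear form and with the optimal power of the temperature. Convergence to the global minimum follows in every dimension, at polynomial rates. For Morse potentials with a non-global local minimum, we also determine exactly which cooling schedules succeed from every starting time.

*Key words:* Swarm gradient dynamics, simulated annealing, cooling schedule, convergence rate, fast diffusion, functional inequalities.

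## 1. Introduction

Simulated annealing searches for the global minimum of a non-convex function $U$ by running a noisy gradient descent while the inverse temperature $\beta_t$ increases. With Brownian noise, leaving a well takes a time exponential in $\beta$. Hence $\beta_t$ can grow only logarithmically, both for the overdamped Langevin equation (Holley, Kusuoka and Stroock, 1989) and for its kinetic version (Journel and Monmarché, 2021). To remove this obstacle, Bolte, Miclo and Villeneuve (2024) proposed to strengthen the noise wherever the density of the process is very high or very low.

Let $M$ be a smooth compact connected Riemannian manifold of dimension $d$, without boundary, and let $\ell$ be its normalized volume. The *swarm gradient dynamics* started at time $t_0$ is

$$\partial_t\rho_t=\operatorname{div}\big(\rho_t\nabla(\varphi'(\rho_t)+\beta_tU)\big),\qquad \rho_{t_0}=\rho_0, \tag{1}$$

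where, for a parameter $m\in(0,1)$,

$$\varphi(u)=\frac{u^m-1-m(u-1)}{m(m-1)}\quad(0\le u\le1),\qquad \varphi(u)=\frac{(u-1)^2}{2}\quad(u\ge1). \tag{2}$$

Equation (1) governs the law of a particle with drift $-\beta_t\nabla U$ whose diffusion coefficient depends on its own density. The choice $\varphi(u)=u\ln u$ would give classical annealing.

The question is whether $\rho_t$ concentrates on the global minimizers of $U$, and for which schedules. So far the answer is known only on the circle, for $m<1/2$. There, with $\gamma_m=3(2-m)/(1-2m)>6$, Bolte, Miclo and Villeneuve showed the following.

- (a) The entropy production $I$ and the relative entropy $H$ satisfy $I\ge c(\beta)\,\Omega(H)$. Here $c(\beta)$ is of order $\beta^{-\gamma_m}$, $\Omega(s)=s^{3/2}$ for $s<1$, and $\Omega(s)=s^{(1-2m)/(2-2m)}$ for $s\ge1$.
- (b) The dynamics converges for $\beta_t=kt^{1/\gamma_m}$.

They conjectured that the inequality extends far beyond dimension one. Le and Miclo (2024) expect a version of (b) on every compact connected manifold, and Aubert (2026) lists the higher-dimensional case as open.

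Our starting point is the method that Tang and Zhou (2021), building on Miclo (1992), used for classical annealing. One compares the current law with the equilibrium at the current temperature and differentiates the relative entropy. The resulting inequality is closed by a functional inequality whose constant is sharp at low temperature. For them this constant comes from the Eyring–Kramers law and is exponentially small. We show that for (1) it is a power of $\beta$.

Normalize $\min U=0$, and set

$$p=\frac1{1-m},\qquad \kappa=p-1+\frac{(d-2p)_+}{d+2}. \tag{3}$$

**Main Results (Informal).** *In every dimension and for every $m\in(0,1)$:*

1. *$I\ge c\,\beta^{-p}H$, and the exponent $p$ is optimal.*
2. *The dynamics converges for every smooth $U$ if $\int^\infty\beta_t^{-p}dt=\infty$. For $\beta_t=(1+t)^a$ with $a<1/p$, the mass of $\{U>\delta\}$ is of exact order $t^{-ap}$.*
3. *If $U$ is Morse and has a non-global local minimum, the dynamics converges from every starting time if and only if $\int^\infty\beta_t^{-\kappa}dt=\infty$.*
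4. *If $U$ is Morse and the dynamics starts from a low-temperature equilibrium, even exponential cooling succeeds.*

The paper makes two contributions.

- **The conjectured inequality.** Parts 1 and 2 settle the problem on compact manifolds, and improve (a) and (b) on the circle. For $m=1/3$, the known schedule was $t^{1/15}$ in dimension one, while part 2 allows $t^{2/3}$ in all dimensions.
- **An exact cooling criterion.** Part 3 is the analogue for (1) of the theorem of Hajek (1988). The depths of the wells play no role in it. The dimension enters only when $m<(d-2)/d$, which is the classical critical exponent of fast diffusion. For $m=1/3$ and $d\le3$, the fastest admissible power is $t^2$.

We mention some related work. Entropy inequalities for nonlinear diffusions under convexity assumptions are due to Carrillo et al. (2001). Kondratyev and Vorotnikov (2019) obtained such inequalities without convexity, for densities that satisfy a Poincaré inequality, and without tracking the temperature. We share with them the device of working on superlevel sets of $\varphi'(\rho)+\beta U$, where the density is bounded below. Le and Miclo (2024) treated finite state spaces. Aubert (2026) obtained convergence in $\mathbb R^d$ for a different dynamics, in which a control field is added.

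Section 2 states the results, and Section 3 collects basic estimates. Theorems 1–4 are proved in Sections 4–7, in that order. Section 8 concludes.

## 2. Main results

We use the following notation.

- Integrals without a stated measure are taken against $\ell$, and $\rho(A)=\int_A\rho$.
- $U^*=\max U$, and $\lambda_1>0$ is the spectral gap of the Laplacian on $M$.
- $z_\pm=\max(\pm z,0)$, and $\psi:\mathbb R\to(0,\infty)$ is the inverse of $\varphi'$.
- $r=\beta^{-1/(d+2)}$, so that $\beta r^2=r^{-d}=\beta^{d/(d+2)}$. The index $t$ is often omitted.
- $c$ and $C$ are positive constants independent of $t$, whose values may vary.

The equilibrium at inverse temperature $\beta$ is $\nu_\beta=\psi(k_\beta-\beta U)$, where $k_\beta$ is fixed by $\int\nu_\beta=1$. For a probability density $\rho$, put $v=\varphi'(\rho)-\varphi'(\nu_\beta)$ and

$$H(\rho|\nu_\beta)=\int\big[\varphi(\rho)-\varphi(\nu_\beta)-\varphi'(\nu_\beta)(\rho-\nu_\beta)\big],\qquad I(\rho|\nu_\beta)=\int\rho\,|\nabla v|^2 .$$

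We set $I=\infty$ unless $\max(v,-L)\in W^{1,1}(M)$ for all $L>0$.

**Assumption 1.** *The function $U$ is smooth and non-constant, and $\min U=0$.*

The first result is the conjectured inequality.

**Theorem 1.** *Under Assumption 1, for every $\beta\ge0$ and every probability density $\rho$,*

$$I(\rho|\nu_\beta)\ \ge\ \frac{\lambda_1}{2}\Big(\frac{m}{3(1+\beta U^*)}\Big)^{p}\,H(\rho|\nu_\beta). \tag{4}$$

*Conversely, on every $M$ there are a potential $U$ and a constant $C$ with the following property. For each $\beta\ge1$, there are densities with $H>0$ arbitrarily small and $I\le C\beta^{-p}H$.*

For $m<1/2$ we have $p<2<\gamma_m$ and $\Omega(s)\le s$, so (4) implies (a).

**Assumption 2.** *The schedule $\beta:[0,\infty)\to[1,\infty)$ is $C^1$, nondecreasing and unbounded. The initial probability density $\rho_0$ is positive and Lipschitz.*

A schedule such as $kt^{1/\gamma_m}$ is covered by restarting the equation once $\beta_t\ge1$.

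**Theorem 2.** *Let Assumptions 1 and 2 hold.*

*(i) If $\int_0^\infty\beta_t^{-p}dt=\infty$, then $\int U\rho_t\to0$.*

*(ii) If $\frac{d}{dt}\beta_t^p\to0$, then for each $\delta\in(0,U^*)$ there are $c,C>0$ such that, for $t\ge t_0$,*

$$\int U\rho_t\le C\beta_t^{-2/(d+2)},\qquad c\,\beta_t^{-p}\le\rho_t(U>\delta)\le C\beta_t^{-p}. \tag{5}$$

The exact criterion requires the usual non-degeneracy condition.

**Assumption 3.** *The function $U$ is Morse, that is, its Hessian is invertible at every critical point.*

Critical values may coincide, and there may be several global minimizers.

**Theorem 3.** *Let Assumptions 1–3 hold.*

*(i) If $\int_0^\infty\beta_t^{-\kappa}dt=\infty$, then $\int U\rho_t\to0$ for every $t_0$ and every $\rho_0$.*

*(ii) Suppose that $\int_0^\infty\beta_t^{-\kappa}dt<\infty$ and that $U$ has a non-global local minimum. Then for every $\rho_0$ there are $c,T>0$ such that, if $t_0\ge T$, then $\int U\rho_t\ge c$ for all $t\ge t_0$.*

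The last result shows that the restriction $t_0\ge T$ cannot be removed.

**Theorem 4.** *Let Assumptions 1–3 hold. There are $\beta_*,\gamma>0$, depending only on $M,U,m$, with the following property. If $\beta_{t_0}\ge\beta_*$, $\rho_0=\nu_{\beta_{t_0}}$, and $\beta_t'\le\gamma\beta_t^2$ for $t\ge t_0$, then $\int U\rho_t\le C\beta_t^{-2/(d+2)}$ for $t\ge t_0$.*

This covers $\beta_t=\beta_0e^t$ with $\beta_0$ large.

## 3. Preliminaries

Assumptions 1 and 2 are in force throughout this section.

### 3.1. The nonlinear Fokker–Planck equation

Let $P(u)=u\varphi'(u)-\varphi(u)+\varphi(0)$. Then $P'(u)=u\varphi''(u)=\max(u,u^{m-1})$, and $P(u)=u^m/m$ for $u\le1$. Equation (1) reads

$$\partial_t\rho=\Delta P(\rho)+\beta\operatorname{div}(\rho\nabla U).$$

We have $\psi(z)=(1-z/p)^{-p}$ for $z\le0$ and $\psi(z)=1+z$ for $z\ge0$. Therefore

$$D(z):=\frac{\psi(z)}{\psi'(z)}=P'(\psi(z))=1+z_++\frac{z_-}{p}. \tag{6}$$

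We also use freely the bounds $\varphi''\ge1$, $\psi'\le1$, and

$$0\le\varphi(u),P(u)\le\frac1m+\frac{u^2}2,\qquad (1+z)^{-p}\le\psi(-z)\le (p/z)^{p}\quad(z>0).$$

Call a positive continuous function $\bar\rho$ on $[t_0,\infty)\times M$ *regular* if $P(\bar\rho)$ is $C^{1,2}$ for $t>t_0$. Since $(P\circ\psi)'=\psi$ is $C^1$, the function $\psi(z)$ is regular whenever $z$ is $C^{1,2}$.

**Lemma 1.** *Equation (1) has a unique regular solution $\rho$, and $\int\rho_t=1$. Let $\bar\rho$ be any regular function, with residual*

$$\mathcal R=\partial_t\bar\rho-\operatorname{div}\big(\bar\rho\,\nabla(\varphi'(\bar\rho)+\beta U)\big).$$

*Then for every $C^{1,2}$ function $\chi\ge0$ and almost every $t$,*

$$\frac d{dt}\int\chi(\rho-\bar\rho)_+\le\int(\rho-\bar\rho)_+(\partial_t\chi-\beta\nabla U\cdot\nabla\chi)+\int(P(\rho)-P(\bar\rho))_+\Delta\chi-\int_{\{\rho>\bar\rho\}}\chi\mathcal R. \tag{7}$$

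*Proof.* Let $K=\|\Delta U\|_\infty$. The functions $(\min\rho_0)e^{-K\int_{t_0}^t\beta}$ and $(\max\rho_0)e^{K\int_{t_0}^t\beta}$ are a subsolution and a supersolution, whatever the increasing function $P$. On a bounded time interval they take values in a compact interval $J\subset(0,\infty)$.

Smooth the initial datum, and approximate $P$ in $C^1(J)$ by smooth functions $P_n$ whose derivatives are uniformly Lipschitz and bounded away from $0$ and $\infty$. The approximate problems are uniformly parabolic. They have classical solutions $\rho_n$ with values in $J$ and with a uniform Hölder bound (Ladyzhenskaya, Solonnikov and Ural'tseva, 1968, Chapters III–V). The function $u=P_n(\rho_n)$ solves

$$\partial_tu=P_n'(\rho_n)(\Delta u+\beta\rho_n\Delta U)+\beta\nabla U\cdot\nabla u,$$

whose coefficients are uniformly Hölder. Interior Schauder estimates give a subsequence converging to a regular solution. Mass is conserved because (1) is in divergence form.

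Inequality (7) is the usual $L^1$ contraction estimate (see Vázquez, 2007). Subtract the two equations and multiply by $\chi\mathbf 1_{\{\rho>\bar\rho\}}$. Apply Kato's inequality $\mathbf 1_{\{w>0\}}\Delta w\le\Delta w_+$ to $w=P(\rho)-P(\bar\rho)$, and integrate by parts. The case $\chi=1$, $\mathcal R=0$ gives uniqueness. ∎

The next lemma shows that mass cannot concentrate below the scale $r$. Its proof is a De Giorgi–Stampacchia truncation.

**Lemma 2.** *There is $C=C(M,U)$ such that $\|\rho_t\|_\infty\le C\max(\|\rho_0\|_\infty,\beta_tr_t^2)$ for $t\ge t_0$.*

*Proof.* Fix $T>t_0$. Let $b=\beta_T$ and $k_0=\max(\|\rho_0\|_\infty,C_*b^{d/(d+2)})$, where $C_*\ge2$ will be large. For $k\ge k_0$, set

$$u=(\rho-k)_+,\qquad A(k)=\sup_{t_0\le t\le T}\ell(\rho_t>k)\le\frac1k\le\frac12.$$

Since $P'(\rho)\ge k$ on $\{u>0\}$,

$$\frac12\frac d{dt}\int u^2\le-k\int|\nabla u|^2+Kb\int(u^2+ku).$$

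The function $\|u_t\|_2$ vanishes at $t_0$. If its maximum over $[t_0,T]$ is positive, the left side is nonnegative at a maximizing time. The Faber–Krahn inequality on $M$ states that $\int|\nabla u|^2\ge cA^{-2/d}\int u^2$ whenever $\ell(u\ne0)\le A\le1/2$. At that time, therefore,

$$ckA(k)^{-2/d}\|u\|_2^2\le Kb\big(\|u\|_2^2+kA(k)^{1/2}\|u\|_2\big).$$

We have $kA(k)^{-2/d}\ge k^{1+2/d}\ge C_*b$, so the first term on the right can be absorbed if $C_*$ is large. Hence $\sup_{t\le T}\|u_t\|_2\le CbA(k)^{1/2+2/d}$, and

$$A(k')\le Cb^2(k'-k)^{-2}A(k)^{1+4/d}\qquad(k'>k\ge k_0).$$

By Stampacchia's lemma (Kinderlehrer and Stampacchia, 1980, Lemma II.B.1), this recursion forces $A$ to vanish beyond $k_0+CbA(k_0)^{2/d}$. This number is at most $k_0+Cbk_0^{-2/d}\le Ck_0$. ∎

### 3.2. Free energies and their dissipation

Define

$$\eta_t=U+\frac{\varphi'(\rho_t)}{\beta_t},\qquad F_t=\int U\rho_t+\frac1{\beta_t}\int\varphi(\rho_t),\qquad I_t=I(\rho_t|\nu_{\beta_t})=\beta_t^2\int\rho_t|\nabla\eta_t|^2 .$$

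Then $\rho=\psi(\beta(\eta-U))$ and $\partial_t\rho=\beta\operatorname{div}(\rho\nabla\eta)$.

**Lemma 3.** *We have $F_t'\le-I_t/\beta_t$ and $\rho_t\ge c\beta_t^{-p}$. Moreover, for every lower semicontinuous integrable function $q:\mathbb R\to[0,\infty)$,*

$$\int_{t_0}^\infty\beta_t\Big(\int\rho_t\,q(\eta_t)|\nabla\eta_t|^2\Big)dt\le2\int_{\mathbb R}q(y)\,dy. \tag{8}$$

*Proof.* For a nondecreasing $g\in C^1(\mathbb R)$, let

$$F^g_t=\int_M\int_1^{\rho_t}g\Big(U+\frac{\varphi'(u)}{\beta_t}\Big)du\,d\ell .$$

Since $\varphi'(u)$ has the sign of $u-1$,

$$\frac{dF^g}{dt}=\int g(\eta)\,\partial_t\rho-\frac{\beta'}{\beta^2}\int_M\int_1^{\rho}g'\Big(U+\frac{\varphi'(u)}\beta\Big)\varphi'(u)\,du\,d\ell\le-\beta\int\rho\,g'(\eta)|\nabla\eta|^2 .$$

The choice $g(y)=y$ gives the first claim.

Next take $g(y)=-((y+b)_-)^2$, where $b\ge0$ is such that $\eta_{t_0}\ge-b$. Then $F^g_t\ge0$, with equality exactly when $\eta_t\ge-b$ everywhere. So $\eta_t\ge-b$ for all $t$, and $\rho\ge\psi(-\beta(b+U^*))\ge c\beta^{-p}$.

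Finally, for continuous $q$ take $g(y)=\int_{-\infty}^yq$. Then $|F^g|\le\int_{\mathbb R}q$, which gives (8). The general case follows by monotone convergence. ∎

By Lemma 2, both $\int\varphi(\rho)$ and $\int P(\rho)$ are at most $C\beta r^2$. Expanding the square in $I$ and integrating by parts gives $I\ge\beta^2\int\rho|\nabla U|^2-2\beta\int P(\rho)\Delta U$. Hence

$$\int U\rho\le F\le\int U\rho+Cr^2,\qquad \int\rho|\nabla U|^2\le\frac{I}{\beta^2}+Cr^2. \tag{9}$$

We will also need a one-sided Poincaré inequality along the flow.

**Lemma 4.** *For each $h>0$ there is $c>0$ such that, for all large $t$ and all $w\in H^1(M)$ vanishing on $\{\eta_t\le h\}$,*

$$\int\rho_t|\nabla w|^2\ge c\,\beta_t^{-p}\int w^2 .$$

*Proof.* On $\{U<h/2,\ \eta>h\}$ we have $\rho\ge\beta h/2$, so this set has measure at most $2/(\beta h)$. For large $t$ it follows that $\ell(\eta\le h)\ge b:=\frac12\ell(U<h/2)>0$. By Cauchy–Schwarz, $(\int w)^2\le(1-b)\int w^2$, and so $\int|\nabla w|^2\ge\lambda_1b\int w^2$. Finally, $\nabla w=0$ almost everywhere on $\{\eta\le h\}$, while elsewhere $\rho\ge\psi(-\beta U^*)\ge c\beta^{-p}$. ∎

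## 4. The entropy inequality

We prove Theorem 1 in three steps. The weight $\rho$ in $I$ may vanish, but only where $v$ is very negative, and there the integrand of $H$ stays bounded. We therefore truncate $v$ from below and use the Poincaré inequality of $M$ itself. Write $\nu=\nu_\beta$.

**Step 1: Truncation.**

**Lemma 5.** *Let $L$ be a constant such that, everywhere on $M$,*

$$L\ge\max\big(\nu,\ P(\nu)/\nu,\ \varphi'(\nu)-\varphi'(\nu/2)\big).$$

*Then $I(\rho|\nu)\ge\frac12\lambda_1\,\psi\big(\min\varphi'(\nu)-L\big)\,H(\rho|\nu)$.*

*Proof.* Assume $I<\infty$, and let $w=\max(v,-L)$. On $\{v\ge-L\}$ we have $\rho\ge\psi(\min\varphi'(\nu)-L)$. Thus $w\in H^1(M)$ and

$$I\ge\psi\big(\min\varphi'(\nu)-L\big)\int|\nabla w|^2. \tag{10}$$

Since $(\rho-\nu)_+\le w_+$, we have $\rho\in L^2$, so $S:=\int w(\rho-\nu)$ is finite. We claim that

$$H\le2S,\qquad \int(\rho-\nu)^2\le S. \tag{11}$$

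Both inequalities hold pointwise. Where $v\ge-L$, the integrand of $H$ is at most $v(\rho-\nu)$ by convexity, and $(\rho-\nu)^2\le v(\rho-\nu)$ because $\varphi''\ge1$.

Where $v<-L$, we have $\rho\le\nu/2$ and $w(\rho-\nu)=L(\nu-\rho)$. The integrand of $H$ is at most its value at $\rho=0$, which is $P(\nu)\le L\nu\le2L(\nu-\rho)$. Also $(\nu-\rho)^2\le L(\nu-\rho)$. This proves (11).

Since $\int(\rho-\nu)=0$, Cauchy–Schwarz and (11) give $S\le\operatorname{Var}_\ell(w)^{1/2}S^{1/2}$. Hence

$$H\le2S\le2\operatorname{Var}_\ell(w)\le\frac2{\lambda_1}\int|\nabla w|^2,$$

and (10) completes the proof. ∎

**Remark 1.** Lemma 5 uses neither the explicit form (2) nor any derivative of $U$. It holds for every continuous $U$ and every $\varphi\in C[0,\infty)\cap C^2(0,\infty)$ with $\varphi''\ge1$ and $\varphi'(0+)=-\infty$.

**Step 2: Dependence on the temperature.** Since $\min\nu\le1\le\max\nu$, we have $0\le k_\beta\le\beta U^*$, and so $|\varphi'(\nu)|\le\beta U^*$. With $B=1+\beta U^*$, formula (6) gives $P'(\nu)\le B$. Moreover,

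$$\nu\le P'(\nu),\qquad \frac{P(\nu)}{\nu}\le\frac{P'(\nu)}m,\qquad \varphi'(\nu)-\varphi'(\nu/2)\le P'(\nu/2)\le2P'(\nu),$$

where the last estimate uses that $\varphi''$ is nonincreasing. So $L=2B/m$ is admissible in Lemma 5. Since $\psi(-\beta U^*-L)\ge(B+L)^{-p}\ge(3B/m)^{-p}$, we obtain (4).

**Step 3: Optimality.** Choose a smooth $f:M\to[0,1]$ and closed balls $B_0,B_1$, disjoint from the support of $\nabla f$, with $f=i$ on $B_i$. Choose a smooth $U\ge0$ that vanishes on $B_0\cup B_1$ and equals $1$ on the support of $\nabla f$. For $\beta\ge1$ we then have $0<k_\beta\le1/\ell(B_0)$.

For $0<\varepsilon<\min(1,k_\beta)$, let $\rho=\psi(k_\beta-\beta U+\varepsilon(f-b))$, where $b\in[0,1]$ is fixed by $\int\rho=1$. Then

$$I\le C\varepsilon^2\psi(k_\beta+1-\beta)\le C\varepsilon^2\beta^{-p}.$$

On $B_0\cup B_1$ we have $\rho-\nu=\varepsilon(f-b)$, so $H\ge\frac12\int(\rho-\nu)^2\ge c\varepsilon^2$. The constants do not depend on $\beta$ or $\varepsilon$, and $H\to0$ as $\varepsilon\to0$. Theorem 1 is proved.

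## 5. Annealing for general potentials

This section proves Theorem 2, again in three steps.

**Step 1: Reduction to the instantaneous equilibrium.** Let $F^*(\beta)=\int U\nu_\beta+\beta^{-1}\int\varphi(\nu_\beta)$. Since $\varphi'(\nu_\beta)=k_\beta-\beta U$, every probability density $\rho$ satisfies

$$\int U\rho+\frac1\beta\int\varphi(\rho)=F^*(\beta)+\frac1\beta H(\rho|\nu_\beta). \tag{12}$$

Take for $\rho$ the uniform density on a ball of radius $r$ around a global minimizer. On this ball $U\le Cr^2$, so $F^*(\beta)\le C(r^2+r^{-d}/\beta)\le C_1r^2$.

**Step 2: The differential inequality.** Lemma 3, Theorem 1 and (12) give

$$F_t'\le-A_t\,(F_t-C_1r_t^2) \tag{13}$$

with $A_t=c\beta_t^{-p}$. The function $F$ is nonnegative and nonincreasing. If $\int^\infty A_t\,dt=\infty$, then (13) rules out a positive limit. This proves (i).

**Lemma 6.** *If (13) holds for large $t$ with some $A_t\ge2\beta_t'/\beta_t$, then $F_t\le Cr_t^2$.*

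*Proof.* For large $t$, the ratio $Q=F/r^2$ satisfies

$$Q'\le-A(Q-C_1)+\frac{\beta'}{\beta}Q\le-\frac A2(Q-2C_1).$$

Hence $Q$ is bounded. ∎

The hypothesis of (ii) says that $\beta'/\beta=o(\beta^{-p})$. So Lemma 6 gives the first bound in (5).

**Step 3: The tail.** The lower bound in (5) follows from Lemma 3. For the upper bound we use a one-sided entropy relative to an unnormalized equilibrium. Fournier and Tardif (2021) also drop the normalization, in the classical case.

Let $h=\delta/3$, $z=\beta(h-U)$ and $v=\varphi'(\rho)-z=\beta(\eta-h)$. Set

$$\Phi=\int_M\int_0^{\rho}(\varphi'(u)-z)_+^p\,du\,d\ell=\int_M\int_0^{v_+}s^p\psi'(z+s)\,ds\,d\ell,\qquad Y=\int v_+^{p+1}.$$

Then $\Phi\le Y$, and

$$\Phi'=-p\int\rho\,v_+^{p-1}|\nabla v|^2-p\frac{\beta'}\beta\int_M\int_0^{v_+}s^{p-1}z\,\psi'(z+s)\,ds\,d\ell .$$

By Lemma 4 with $w=v_+^{(p+1)/2}$, the first term is at most $-c\beta^{-p}Y$ for large $t$.

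For the second term, note that $-y\psi'(y)\le1$ for all real $y$. Hence $-z\psi'(z+s)\le s+1$ for $s\ge0$, and the second term is at most $(\beta'/\beta)(2Y+1)$. Since $\beta'/\beta=o(\beta^{-p})$, for large $t$ we get

$$\Phi'\le-\tfrac c2\beta^{-p}(Y-1)\le-\tfrac c2\beta^{-p}(\Phi-1).$$

So $\Phi$ is bounded. On $\{U>\delta\}$, every $u\ge\psi(-\beta h)$ satisfies $\varphi'(u)-z\ge\beta h$. Therefore

$$\rho_t(U>\delta)\le\psi(-\beta h)+(\beta h)^{-p}\Phi\le C\beta^{-p}.$$

Theorem 2 is proved.

## 6. The cooling criterion for Morse potentials

The exponent $\kappa$ has the following origin. Mass caught at a local minimum occupies a ball of radius about $r$. At distance $s\gg r$ the density is of order $(\beta s^2)^{-p}$, and the largest possible outward flux is of order $\beta^{1-p}s^{d-2p}$. The minimum of this over $s\in[r,1]$ is $\beta^{-\kappa}$. We now prove matching lower and upper bounds on the flux.

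### 6.1. Sufficiency

Assume that $\int_0^\infty\beta_t^{-\kappa}dt=\infty$, and suppose for a contradiction that $F_\infty:=\lim F_t>0$.

**Step 1: Locating the trapped mass.** By Lemma 3, the set $\{t:I_t>\beta_t\}$ has finite Lebesgue measure. Let $x_1,\dots,x_N$ be the critical points of $U$. Assumption 3 gives $|\nabla U(x)|\ge c\min_i\operatorname{dist}(x,x_i)$. When $I_t\le\beta_t$, it follows from (9) that the mass outside $\bigcup_iB(x_i,Rr_t)$ is at most $C/R^2$.

Fix $R\ge1$ so large that this mass contributes at most $F_\infty/2$ to $\int U\rho_t$. The balls around global minimizers contribute $O(r_t^2)$, while $\int U\rho_t\to F_\infty$ by (9). Hence, for large $t$ with $I_t\le\beta_t$, some ball $B(x_i,Rr_t)$ with $U(x_i)>0$ has mass at least $c$. Since $\rho_t\le Cr_t^{-d}$ and the volume of the ball tends to $0$,

$$\ell\big(B(x_i,Rr_t)\cap\{\rho_t>1\}\big)\ge c\,r_t^d . \tag{14}$$

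By the pigeonhole principle, there is one index $i$ with $U(x_i)>0$ such that the set $\mathcal T$ of times satisfying (14) has

$$\limsup_{T\to\infty}\ \frac{\int_{\mathcal T\cap[t_0,T]}\beta_t^{-\kappa}dt}{\int_{t_0}^T\beta_t^{-\kappa}dt}\ge\frac1N. \tag{15}$$

Write $E=U(x_i)>0$, $|x|=\operatorname{dist}(x,x_i)$ and $B_s=B(x_i,s)$. Fix $\Lambda$ such that $|U(x)-E|\le\Lambda|x|^2$ on $M$.

**Step 2: The flux at macroscopic scale.** Let $h=E/4$. Apply Lemma 4 to $w=\min((\eta-h)_+,h)$, and (8) to $q=\mathbf 1_{(h,2h)}$. This gives

$$\int_{t_0}^\infty\beta_t^{1-p}\,\ell(\eta_t\ge E/2)\,dt<\infty. \tag{16}$$

**Step 3: The case $d<2p$.** Here $\kappa=p-1$. Fix $s_0>0$ with $\Lambda s_0^2\le E/2$, so small that every ball $B_s$ with $s\le s_0$ satisfies the Poincaré inequality with constant $Cs^2$.

Let $t\in\mathcal T$ be large. Call a radius $s$ *full* if

$$\ell\big(B_s\cap\{\eta_t\ge E-\Lambda s^2\}\big)\ge\theta\,\ell(B_s).$$

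Where $\rho>1$ we have $\eta>U$. So by (14) we can choose $\theta\in(0,1/2]$, independent of $t$, such that $Rr_t$ is full. Consider the radii $2^jRr_t\le s_0$ with $j\ge0$. If the largest one is full, then $\ell(\eta_t\ge E/2)\ge c$.

Otherwise there is a full radius $s\ge r_t$ such that $2s\le s_0$ and $2s$ is not full. Truncate $\eta_t$ to the interval $[E-4\Lambda s^2,E-\Lambda s^2]$. The truncated function takes each endpoint value on a subset of $B_{2s}$ of measure at least $cs^d$. The Poincaré inequality on $B_{2s}$ then gives

$$\int_{W}|\nabla\eta_t|^2\ge c\,s^{d+2},\qquad W=B_{2s}\cap\{\Lambda s^2<E-\eta_t<4\Lambda s^2\}.$$

On $W$ we have $\eta-U\ge-8\Lambda s^2$. Since $\beta s^2\ge1$, this gives $\rho\ge c(\beta s^2)^{-p}$ there. Take $q(y)=(E-y)^{p-d/2-1}\mathbf 1_{(0,E)}(y)$, which is integrable because $d<2p$. Then

$$\beta\int\rho\,q(\eta)|\nabla\eta|^2\ge c\,\beta\,(\beta s^2)^{-p}s^{2p-d-2}s^{d+2}=c\,\beta^{1-p}.$$

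In both cases, for large $t\in\mathcal T$,

$$c\,\beta^{-\kappa}\le\beta^{1-p}\ell(\eta\ge E/2)+\beta\int\rho\,q(\eta)|\nabla\eta|^2 .$$

The right side is integrable in time by (8) and (16). This contradicts (15).

**Step 4: The case $d\ge2p$.** Here $\beta^{-\kappa}=\beta^{1-p}r^{d-2p}$. We compare $\rho$ with a profile that needs a source of this size at $x_i$.

Let $\lambda=8\Lambda$. Fix $\delta>0$ such that $2\delta$ is less than the injectivity radius and $4\lambda\delta^2\le E/4$. Let $w=\zeta(|x|^2)$, where $\zeta$ is smooth and nondecreasing, $\zeta(u)\le u$ with equality for $u\le\delta^2$, and $\zeta$ is constant on $[4\delta^2,\infty)$. Set

$$G=U-E+\lambda w,\qquad \bar\rho=\psi\big(-\beta(G+r^2)\big).$$

On $B_{2\delta}$ we have $\Lambda|x|^2\le G\le9\Lambda|x|^2$. Since $\varphi'(\bar\rho)+\beta U=\beta(E-\lambda w-r^2)$, for large $t$ we have

$$\{\rho>\bar\rho\}\subset\{\eta\ge E/2\}. \tag{17}$$

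The residual of $\bar\rho$ is $\mathcal R=\partial_t\bar\rho+f$, where $f=\lambda\beta\operatorname{div}(\bar\rho\nabla w)$ vanishes outside $B_{2\delta}$.

For each $x$, the map $\beta\mapsto-\beta G(x)-\beta^{d/(d+2)}$ is convex and vanishes at $0$. So $\bar\rho_t(x)$ can decrease only on an initial time interval, on which it lies in $(0,1]$. Hence

$$\int_{t_0}^\infty\int_M(\partial_t\bar\rho)_-\,d\ell\,dt\le1. \tag{18}$$

Now let $\sigma=r^2+p/\beta$, which is comparable to $r^2$. On $B_{2\delta}$ we have $\bar\rho=(p/\beta)^p(G+\sigma)^{-p}$. Taylor's formula in normal coordinates gives $\Delta w=2d+O(|x|)$ and $\nabla G\cdot\nabla w=4G+O(|x|^3)$. Therefore, on $B_{2\delta}$ and uniformly in $t$,

$$f=\frac{\lambda p^p\beta^{1-p}}{(G+\sigma)^p}\Big[\Delta w-p\frac{\nabla G\cdot\nabla w}{G+\sigma}\Big]=\frac{\lambda p^p\beta^{1-p}}{(G+\sigma)^p}\Big[2(d-2p)+\frac{4p\sigma}{G+\sigma}+O(|x|)\Big]. \tag{19}$$

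For large $t$, it follows that $f\ge c\beta^{1-p}r^{-2p}$ on $B_{Rr}$, where also $\bar\rho<1$. By (14), there is $c_1>0$ such that

$$\int_{\{\rho>\bar\rho\}}f_+\ge c_1\beta^{-\kappa}\qquad\text{for large }t\in\mathcal T .$$

Next, there is a fixed $\delta'>0$ such that $\int_{B_{\delta'}}f_-\le c_1\beta^{-\kappa}/(2N)$. If $d>2p$, this holds because (19) makes $f$ nonnegative on a fixed ball. If $d=2p$, then $f_-\le C\beta^{-\kappa}|x|^{1-d}$, whose integral over $B_{\delta'}$ is at most $C\delta'\beta^{-\kappa}$. Outside $B_{\delta'}$ we have $f_-\le C\beta^{1-p}$.

Using (7) with $\chi=1$, together with (17), we obtain for almost every large $t$

$$\frac d{dt}\int(\rho-\bar\rho)_+\le-c_1\beta^{-\kappa}\Big(\mathbf 1_{\mathcal T}(t)-\frac1{2N}\Big)+C\beta^{1-p}\ell(\eta\ge E/2)+\int(\partial_t\bar\rho)_- .$$

The last two terms are integrable in time by (16) and (18). By (15), the time integral of the first term tends to $-\infty$ along a sequence. This is impossible, since $\int(\rho-\bar\rho)_+\ge0$.

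Thus $F_\infty=0$ in both cases, which proves Theorem 3(i).

### 6.2. Necessity

Assume that $\int_0^\infty\beta_t^{-\kappa}dt<\infty$. Let $x_0$ be a local minimizer with $E=U(x_0)>0$, and now put $G=U-E$. All constants in this subsection are independent of $t_0$.

By the Morse lemma, $x_0$ has a neighborhood $\mathcal N$ with coordinates $y$, ranging over $|y|^2<2g_0$, in which $G=|y|^2$. For small $g_0$ and some $C_0\ge1$,

$$G/C_0\le|\nabla G|^2\le C_0G,\qquad|\Delta G|\le C_0\qquad\text{on }\mathcal N.$$

Moreover, the image of $\ell|_{\mathcal N}$ under $G$ has density at most $Cg^{d/2-1}$ at each level $g$.

By Lemma 2, $\rho_t\le C_2\beta_tr_t^2$. Set $\varepsilon=1/(4C_0^2)$ and $R=2C_2/\varepsilon$.

**Step 1: A slowly shrinking level.** Take $t_0$ so large that $Rr_{t_0}^2\le g_0$, and let $\omega=d/2-p$. If $\omega\le0$, put $s_t=g_0$. If $\omega>0$, define $s_t$ by

$$(s^\omega)'=(Rr^2)^\omega-s^\omega,\qquad s_{t_0}=g_0 .$$

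Since $r$ is nonincreasing, in both cases $Rr^2\le s\le g_0$ and $-Cs\le s'\le0$. Furthermore,

$$\int_{t_0}^\infty\beta_t^{1-p}s_t^\omega\,dt\le C\int_{t_0}^\infty\beta_t^{-\kappa}dt+C\beta_{t_0}^{1-p}. \tag{20}$$

This is immediate for $\omega\le0$. For $\omega>0$, write $s^\omega=(Rr^2)^\omega-(s^\omega)'$, and note that $-(s^\omega)'$ is nonnegative with integral at most $g_0^\omega$.

**Step 2: A barrier.** Let $z=\beta(s-G)/2$ and $\bar\rho=\psi(z)$. By the choice of $R$,

$$\bar\rho>\varepsilon\beta s/2\ge\rho\qquad\text{on }\mathcal N\cap\{G\le(1-\varepsilon)s\}. \tag{21}$$

A direct computation gives

$$\mathcal R=\psi'(z)\Big[\frac{\beta'}\beta z+\frac\beta2\Big(s'-D(z)\Delta G+\frac\beta2|\nabla G|^2\Big)\Big].$$

On the strip $\Sigma=\mathcal N\cap\{|G-s|\le\varepsilon s\}$ we have $D(z)\le1+\varepsilon\beta s/2$ and $|\nabla G|^2\ge s/(2C_0)$. The inner bracket is therefore at least $\beta s/(8C_0)-C$. This is nonnegative for large $t_0$, because $\beta s\ge R\beta^{d/(d+2)}$. Changing variables from $G$ to $z$, we find

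$$\int_\Sigma\mathcal R_-\le\frac{\beta'}\beta\cdot\frac{Cs^{d/2-1}}{\beta}\int_{-\infty}^0|z|\psi'(z)\,dz\le\frac{C\beta'}{\beta^2s}\le C\beta'\beta^{-1-d/(d+2)}. \tag{22}$$

The integral in $z$ is finite because $p>1$.

**Step 3: The loss of mass.** Let $\zeta:\mathbb R\to[0,1]$ be smooth, equal to $1$ on $(-\infty,1+\varepsilon/2]$ and to $0$ on $[1+\varepsilon,\infty)$. Put $\chi=\zeta(G/s)\mathbf 1_{\mathcal N}$ and $n=\min(\rho,\bar\rho)$. By (21), the set $\{\rho>\bar\rho\}$ meets the support of $\chi$ only inside $\Sigma$. Subtracting (7) from the identity for $\frac d{dt}\int\chi\rho$ gives

$$\frac d{dt}\int\chi n\ge\int\big[n(\partial_t\chi-\beta\nabla U\cdot\nabla\chi)+P(n)\Delta\chi\big]-\int_\Sigma\mathcal R_- .$$

The derivatives of $\chi$ are supported in a set of measure at most $Cs^{d/2}$, on which $z\le-\varepsilon\beta s/4$. On this set,

$$n\le C(\beta s)^{-p},\qquad P(n)\le C(\beta s)^{1-p},\qquad|\partial_t\chi|+|\nabla U\cdot\nabla\chi|+s|\Delta\chi|\le C.$$

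So the first integral on the right is at least $-C\beta^{1-p}s^\omega$.

At time $t_0$, (21) gives $\int\chi n\ge b:=\rho_0(\mathcal N\cap\{G\le g_0/2\})>0$. With (20) and (22), we conclude that for all $t\ge t_0$,

$$\rho_t(\mathcal N)\ge b-C\Big(\int_{t_0}^\infty\beta_u^{-\kappa}du+\beta_{t_0}^{1-p}+\beta_{t_0}^{-d/(d+2)}\Big).$$

The right side exceeds $b/2$ when $t_0$ is large. Since $U\ge E$ on $\mathcal N$, Theorem 3(ii) follows with $c=Eb/2$.

## 7. Cooling from equilibrium

To prove Theorem 4, we show that $\eta_t$ stays below every positive critical value, so that mass never accumulates in a wrong well. Fix $h>0$ such that $(0,3h]$ contains no critical value of $U$.

On a ball of radius $r$ around a global minimizer, $\nu_\beta\ge k_\beta-C\beta r^2$. Integrating over this ball gives $k_\beta\le C\beta r^2$, and so $\|\nu_\beta\|_\infty\le C\beta r^2$. By Lemma 2, the bound $\rho_t\le C\beta_tr_t^2$ and the estimates (9) therefore hold with constants depending only on $M,U,m$.

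**Step 1: An auxiliary function.** Let $\mathcal LV=p^{-1}(U-h)\Delta V-\nabla U\cdot\nabla V$. We construct a smooth $V$ with

$$\mathcal LV\le-1\qquad\text{on }\{U\ge h\}. \tag{23}$$

Choose $\theta\in(0,h)$ such that $\mathcal LU\le-c$ on $\{h\le U\le h+2\theta\}$. The operator $\mathcal L$ is uniformly elliptic on the smooth open set $\{U>h+\theta\}$, each component of which has nonempty boundary. Solve $\mathcal LV_0=-1$ there with zero boundary values, and extend $V_0$ smoothly to $M$.

Let $\zeta$ be smooth and concave, with $\zeta'=1$ on $(-\infty,h+\theta]$ and $\zeta'=0$ on $[h+2\theta,\infty)$. Then $\mathcal L(\zeta(U))\le-c\,\zeta'(U)$ on $\{U\ge h\}$. Hence $V=V_0+C\zeta(U)$ satisfies (23) when $C$ is large.

**Step 2: A maximum principle.** Let $\varepsilon>0$ be small, with $\varepsilon\|V\|_\infty\le h/2$. We claim that $\eta_t<h+\varepsilon V$ for all $t\ge t_0$. This holds at $t_0$ if $\beta_*$ is large, since $\eta_{t_0}=k_{\beta_{t_0}}/\beta_{t_0}\le Cr_{t_0}^2$.

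The function $\eta$ is $C^{1,2}$ for $t>t_0$, because $\varphi'\circ P^{-1}$ is $C^2$. It solves

$$\frac1\beta\partial_t\eta=\frac{D(\beta(\eta-U))}{\beta}\Delta\eta+\nabla(\eta-U)\cdot\nabla\eta+\frac{\beta'}{\beta^2}(U-\eta).$$

Suppose that $(t,x)$ is a first point of contact. There $\partial_t\eta\ge0$, $\nabla\eta=\varepsilon\nabla V$ and $\Delta\eta\le\varepsilon\Delta V$. Also $\eta-U\le\rho/\beta\le Cr^2$. With (6), this gives

$$U(x)\ge h-C(\varepsilon+r^2),\qquad\frac{D(\beta(\eta-U))}\beta=\frac{U-h}p+O(\varepsilon+r^2).$$

Substituting into the equation, we obtain

$$0\le\varepsilon\big(\mathcal LV(x)+C(\varepsilon+r^2)\big)+\gamma U^*.$$

By (23) and continuity, the bracket is at most $-1/2$ once $\varepsilon$ is small and $\beta_*$ is large. Choosing $\gamma<\varepsilon/(2U^*)$ gives a contradiction, which proves the claim.

**Step 3: The rate.** By Step 2, $\eta\le2h$. Hence $\rho\le\psi(-\beta h)\le Cr^2$ on $\{U>3h\}$. On $\{U\le3h\}$ the only critical points are non-degenerate global minimizers, so $U\le C|\nabla U|^2$ there. By (9),

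$$F\le C\int\rho|\nabla U|^2+Cr^2\le C\big(I/\beta^2+r^2\big).$$

Lemma 3 now gives (13) with $A_t=c\beta_t$ and a new constant $C_1$, where $c$ does not depend on $\gamma$. Decrease $\gamma$ so that $\gamma\le c/2$. Lemma 6 then proves Theorem 4.

## 8. Conclusion

The entropy inequality for swarm gradient dynamics holds on every compact connected manifold, with a constant of optimal order $\beta^{-1/(1-m)}$. It yields convergence to the global minimum at polynomial rates. For Morse potentials with a non-global local minimum, success from every starting time is equivalent to the divergence of $\int^\infty\beta_t^{-\kappa}dt$.

These results concern the mean-field equation on a compact manifold. We have not treated $\mathbb R^d$, where the polynomial tails of $\nu_\beta$ call for growth conditions on $U$. Nor have we estimated how many particles are needed to follow (1) down to a given temperature. That number would decide whether the faster cooling is also a computational gain.
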